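# A short proof of Norris's lemma for rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Pillai proved a deterministic version of Norris's lemma for integrals against Hölder rough paths, and showed that the modulus of Hölder roughness of fractional Brownian motion has inverse moments of all orders. We give a short proof of both statements. The first is read off from the local expansion of the rough integral, without interpolation between spaces of controlled paths. The second is reduced to a bound on one $d\times d$ Gaussian matrix, without small ball theorems or a covering of the sphere. The resulting exponents improve on the original ones, and the probabilistic estimate holds for every Hurst parameter.

## 1. Introduction

Consider a differential equation
$$dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dX^i_t$$
driven by a rough path $X$. The probabilistic approach to Hörmander's theorem for such equations is an induction over Lie brackets. Its inductive step requires that the two terms of
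$$Z_t=\int_0^tA_s\,dX_s+\int_0^tB_s\,ds \tag{1.1}$$
cannot nearly cancel. For Brownian motion, this is the lemma of Kusuoka and Stroock [11] and Norris [14]. Versions for fractional Brownian motion (fBm) with Hurst parameter $H$ were obtained in [1] for $H>\frac12$ and in [10] for $H\in(\frac13,\frac12)$.

Hairer and Pillai [9] split the problem into a deterministic inequality and a tail estimate for one quantity, the modulus of Hölder roughness $L_\theta(X)$ (Definition 3.1 below). Their main result, Theorem 1.1 of [9], is the following.

**Theorem 1.1.** *Let $X$ be a $\gamma$-Hölder rough path on $[0,1]$ with $\gamma>\frac13$, and suppose that it is $\theta$-Hölder rough with $\theta<2\gamma$. There are $q,r>0$ such that, whenever $A$ is controlled by $X$ and $B$ is $\gamma$-Hölder continuous, the path (1.1) satisfies*
$$\|A\|_\infty+\|B\|_\infty\le P\,L_\theta(X)^{-q}\,\|Z\|_\infty^r .$$
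*Here $P$ is a polynomial in the norms of $X$, $A$ and $B$.*

*If $X$ is an fBm with $H\le\frac12$, then $\mathbb E\,L_\theta(X)^{-p}<\infty$ for all $\theta>H$ and $p>0$.*

**Remark 1.2.** The precise forms of this result are Theorem 3.1 and Lemma 3 of [9]. The latter is an exponential tail bound, conditional on the past of the noise. Theorems 3.2 and 3.4 below contain both. The smoothness and ergodicity results of [9] use Theorem 1.1 as an input, and we do not revisit them.

The proof in [9] of the deterministic statement first shows that $A$ and its Gubinelli derivative $A'$ are small. It then interpolates to show that $(A,A')$ is small as a controlled path of lower regularity. Continuity of rough integration makes $\int A\,dX$ small, hence also $\int B\,ds$, and a further interpolation inequality bounds $B$. This scheme is also followed in the textbook account [5, Chapter 6] and in the extension to rougher paths [4, Section 5].

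The probabilistic statement is proved in [9] from a small ball estimate in a fixed direction, followed by a covering of the set of directions. Conditioning on the past adds an arbitrarily large drift to the process. To make the covering uniform in this drift, [9] uses a bound on the Gaussian measure of shifted balls and John's ellipsoid theorem. The treatments of Brownian motion in [5] and of other Gaussian processes in [2, 4] also start from a fixed direction and then pass to all directions. Almost sure roughness can alternatively be derived from $\rho$-irregularity [7], and a qualitative version of the theory is given in [6]. A Norris lemma for rough stochastic equations appears in [3].

We make two simplifications.

First, we never estimate the two integrals in (1.1) separately. Once $A$ and $A'$ are uniformly small, the local expansion of a *single increment* of $Z$ can be solved for $B_s$. This removes all of the interpolation steps.

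Second, we treat all directions at once, *before* seeking a small probability. The width of the path over an interval is unlikely to be small, because a Gaussian matrix is unlikely to be nearly singular, whatever its mean. We only need this with probability $\frac12$. Width is monotone in the interval, so subdivision turns $\frac12$ into $2^{-N}$.

Several ingredients are borrowed. The bounds on $A$ and $A'$ and the final union over dyadic intervals follow [9]. Bounding a least singular value through the distance from one column to the span of the others is a standard device [15, 16]. Successive conditioning is used for scalar small ball estimates in [13]. All of these steps are proved below. The only results we quote are the basic estimate for the rough integral and the Mandelbrot–Van Ness representation of fBm.

Section 2 recalls these two results, and Section 3 contains the proof.

## 2. Preliminaries

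### 2.1. Notation

We work on $[0,T]$ and use Euclidean norms on all finite-dimensional spaces. We write $\delta f_{st}=f_t-f_s$. For a function $F$ of two variables, set
$$\|F\|_\alpha=\sup_{s\ne t}\frac{|F_{st}|}{|t-s|^\alpha}.$$
For a path $f$, set $\|f\|_\alpha=\|\delta f\|_\alpha$ and $\|f\|_{\mathcal C^\alpha}=\|f\|_\infty+\|f\|_\alpha$. The letters $M$ and $c$ denote positive constants which may change from line to line. They depend only on $T$, the dimensions and the exponents $\gamma,\theta,H$.

### 2.2. Controlled rough paths

Let $\gamma\in(\frac13,\frac12]$. A *rough path* is a pair of maps $X\colon[0,T]\to\mathbb R^d$ and $\mathbb X\colon[0,T]^2\to\mathbb R^d\otimes\mathbb R^d$ such that
$$\mathbb X_{st}-\mathbb X_{su}-\mathbb X_{ut}=\delta X_{su}\otimes\delta X_{ut}\quad\text{for all }s,u,t, \tag{2.1}$$
and $\|(X,\mathbb X)\|_\gamma:=\|X\|_\gamma+\|\mathbb X\|_{2\gamma}<\infty$.

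A path $A$ with values in $L(\mathbb R^d,\mathbb R^m)$ is *controlled* by $X$, with derivative $A'$, if
$$\delta A_{st}=A'_s\,\delta X_{st}+R^A_{st} \tag{2.2}$$
and
$$\|(A,A')\|_{X,\gamma}:=|A_0|+\|A'\|_{\mathcal C^\gamma}+\|R^A\|_{2\gamma}<\infty .$$
We write $A'_s(v\otimes w)=(A'_sv)w$ and $\Xi_{st}=A_s\,\delta X_{st}+A'_s\,\mathbb X_{st}$. The rough integral $\int A\,dX$ is the limit of the sums $\sum\Xi_{t_it_{i+1}}$ as the mesh of the partition tends to zero. By Gubinelli's theorem ([8]; see [5, Theorem 4.10]), the limit exists and
$$\Big|\int_s^tA_u\,dX_u-\Xi_{st}\Big|\le M\big(\|X\|_\gamma\|R^A\|_{2\gamma}+\|\mathbb X\|_{2\gamma}\|A'\|_\gamma\big)|t-s|^{3\gamma}. \tag{2.3}$$
This bound holds for both orders of $s$ and $t$, since (2.1) and (2.2) give $\Xi_{st}+\Xi_{ts}=R^A_{st}\,\delta X_{ts}+\delta A'_{st}\,\mathbb X_{ts}$.

### 2.3. Fractional Brownian motion

By [12], a two-sided $d$-dimensional fBm with Hurst parameter $H\in(0,1)$ can be realised as
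$$X_t=\alpha_H\int_{\mathbb R}\big((t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\big)\,dW_v .$$
Here $W$ is a standard Wiener process in $\mathbb R^d$, $\alpha_H>0$ is a constant, and $y_+^a$ equals $y^a$ for $y>0$ and $0$ otherwise.

Let $\mathcal F_u$ be the completed $\sigma$-algebra generated by the increments of $W$ before time $u$. For $u\ge0$, the path $(X_t)_{t\le u}$ is $\mathcal F_u$-measurable, and for $t\ge u$,
$$\delta X_{ut}=\alpha_H\int_u^t(t-v)^{H-1/2}\,dW_v+(\text{an }\mathcal F_u\text{-measurable term}). \tag{2.4}$$

## 3. The deterministic Norris lemma

We use the notion of roughness from [9], written as an infimum.

**Definition 3.1.** For a continuous path $X\colon[0,T]\to\mathbb R^d$ and $\theta>0$, set
$$L_\theta(X)=\inf_{s,\varepsilon,\varphi}\ \varepsilon^{-\theta}\sup_{t\in[0,T],\ |t-s|\le\varepsilon}|\langle\varphi,\delta X_{st}\rangle| ,$$
where $s\in[0,T]$, $\varepsilon\in(0,T/2]$ and $\varphi\in\mathbb R^d$ is a unit vector. For $\theta\in(0,1)$, the path is *$\theta$-Hölder rough* if $L_\theta(X)>0$.

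Applying the definition to each row of a linear map $\Lambda\colon\mathbb R^d\to\mathbb R^k$ gives, for all such $s$ and $\varepsilon$,
$$L_\theta(X)\,\varepsilon^{\theta}\,|\Lambda|\le\sqrt k\sup_{|t-s|\le\varepsilon}|\Lambda\,\delta X_{st}| . \tag{3.1}$$

**Theorem 3.2.** *Let $\gamma\in(\frac13,\frac12]$ and $\theta<2\gamma$. Let $(X,\mathbb X)$ be a rough path with $X$ $\theta$-Hölder rough, let $(A,A')$ be controlled by $X$, and let $B\in\mathcal C^\gamma([0,T],\mathbb R^m)$. Define $Z$ by (1.1), and set*
$$\mathcal R=1+L_\theta(X)^{-1}+\|(X,\mathbb X)\|_\gamma+\|(A,A')\|_{X,\gamma}+\|B\|_{\mathcal C^\gamma},$$
$$\kappa=1-\frac{\theta}{2\gamma},\qquad r=\kappa^2\,\frac{3\gamma-1}{\gamma}.$$
*Then*
$$\|A\|_\infty+\|B\|_\infty\le M\,\mathcal R^5\,\big(1\wedge\|Z\|_\infty\big)^r .$$

**Remark 3.3.** The exponents stated in [9, Remark 5] are $6$ in place of $5$, and values arbitrarily close to $\kappa^2(3\gamma-1)/(1+\gamma)$ in place of $r$.

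*Proof of Theorem 3.2.* By (2.2), we always have $\|A\|_\infty+\|B\|_\infty\le M\mathcal R^2$. It therefore suffices to prove the bound $M\mathcal R^5z^r$ for every $z\in(0,1]$ with $\|Z\|_\infty\le z$. Since $0<L_\theta(X)\le\|X\|_\gamma\,\varepsilon^{\gamma-\theta}$ for all small $\varepsilon$, we have $\theta\ge\gamma$, so that $0<\kappa\le\frac12$.

By (2.3), the Hölder continuity of $B$ and the inequality $1+\gamma\ge3\gamma$,
$$\big|\delta Z_{st}-A_s\,\delta X_{st}-A'_s\,\mathbb X_{st}-B_s\,(t-s)\big|\le M\mathcal R^2|t-s|^{3\gamma}. \tag{3.2}$$

*The bound on $A$.* For $|t-s|\le\varepsilon\le T/2$, (3.2) gives $|A_s\,\delta X_{st}|\le M\mathcal R^2(z+\varepsilon^{2\gamma})$. Using (3.1) with $\varepsilon=\frac T2z^{1/(2\gamma)}$, we obtain
$$\|A\|_\infty\le M\mathcal R^3z^{\kappa}.$$

*The bound on $A'$.* For $|t-s|\le\varepsilon\le T/2$, (2.2) now gives $|A'_s\,\delta X_{st}|\le M\mathcal R^3(z^\kappa+\varepsilon^{2\gamma})$. Using (3.1) with $\varepsilon=\frac T2z^{\kappa/(2\gamma)}$, we obtain
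$$\|A'\|_\infty\le M\mathcal R^4z^{\kappa^2}.$$

*The bound on $B$.* Set $h=z^{\kappa^2/\gamma}\le1$. Since $\kappa\le\frac12$,
$$z^{\kappa^2}=h^\gamma,\qquad z^\kappa\le h^{2\gamma},\qquad z\le h^{3\gamma}.$$
Given $s$, choose $t\in[0,T]$ with $|t-s|=Th/2$. Then (3.2) and the two preceding bounds yield
$$h\,|B_s|\le M\big(z+\mathcal R^4z^\kappa h^\gamma+\mathcal R^5z^{\kappa^2}h^{2\gamma}+\mathcal R^2h^{3\gamma}\big)\le M\mathcal R^5h^{3\gamma}.$$
Hence $\|B\|_\infty\le M\mathcal R^5h^{3\gamma-1}=M\mathcal R^5z^r$. Finally, $r\le\kappa$, so the same bound holds for $\|A\|_\infty$. $\square$

### 3.1. Hölder roughness of fractional Brownian motion

In this subsection, $X$ is an fBm as in Section 2.3, with any $H\in(0,1)$.

**Theorem 3.4.** *For every $\theta>H$, there are constants $M$ and $c$ such that, for all $x\in(0,1]$,*
$$\mathbb P\big(L_\theta(X)\le x\,\big|\,\mathcal F_0\big)\le M\exp(-c\,x^{-1/H})\quad\text{almost surely.}$$
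*Consequently, $L_\theta(X)>0$ almost surely, and $\mathbb E(L_\theta(X)^{-p}\mid\mathcal F_0)$ is bounded by a deterministic constant for every $p>0$.*

By the tower property, the same bounds hold conditionally on $(X_t)_{t\le0}$. For $H\le\frac12$ we have $x^{-1/H}\ge x^{-2}$, which gives the bound $M\exp(-cx^{-2})$ of [9, Lemma 3].

For a compact interval $I\subset[0,\infty)$, define the *width* of $X$ over $I$ by
$$w(I)=\min_{|\varphi|=1}\ \max_{s,t\in I}\ |\langle\varphi,\delta X_{st}\rangle| .$$
Note that $w(J)\le w(I)$ whenever $J\subset I$.

**Lemma 3.5.** *There is $\eta>0$, depending only on $H$ and $d$, such that for every interval $I=[u,u+\ell]$ with $u\ge0$ and $\ell>0$,*
$$\mathbb P\big(w(I)\le\eta\,\ell^H\,\big|\,\mathcal F_u\big)\le\tfrac12 .$$

*Proof.* Let $t_k=u+k\ell/d$. For each coordinate $i\le d$, consider the vector
$$\xi^i=\ell^{-H}\big(\delta X^i_{ut_1},\dots,\delta X^i_{ut_d}\big)\in\mathbb R^d .$$
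By (2.4), conditionally on $\mathcal F_u$, the vectors $\xi^1,\dots,\xi^d$ are independent and Gaussian. By scaling, their common covariance is the Gram matrix in $L^2([0,1])$ of the functions
$$f_k(v)=\alpha_H\,(k/d-v)_+^{H-1/2},\qquad k=1,\dots,d .$$
These functions are linearly independent, since their supports $[0,k/d]$ increase strictly. The covariance is therefore at least $\sigma^2\,\mathrm{Id}$, for some $\sigma>0$ depending only on $H$ and $d$.

Suppose that $w(I)\le\eta\ell^H$. Then there is a unit vector $\varphi$ such that every entry of $\sum_i\varphi_i\xi^i$ is at most $\eta$ in absolute value, so that $|\sum_i\varphi_i\xi^i|\le\sqrt d\,\eta$. Some index $i$ has $|\varphi_i|\ge1/\sqrt d$, and for this index
$$\operatorname{dist}\big(\xi^i,\ \operatorname{span}\{\xi^j:j\ne i\}\big)\le d\,\eta . \tag{3.3}$$

Now fix $i$, and condition on $\mathcal F_u$ and on all $\xi^j$ with $j\neq i$. Choose a unit vector $\nu$ orthogonal to these $d-1$ vectors. Then (3.3) implies $|\langle\nu,\xi^i\rangle|\le d\eta$. The variable $\langle\nu,\xi^i\rangle$ is conditionally Gaussian with variance at least $\sigma^2$, so its density is at most $1/(2\sigma)$, whatever its mean. Thus (3.3) has conditional probability at most $d\eta/\sigma$. Summing over $i$ and taking $\eta=\sigma/(2d^2)$ proves the claim. $\square$

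**Corollary 3.6.** *For every compact interval $I\subset[0,\infty)$ and every $a>0$,*
$$\mathbb P\big(w(I)\le a\,\big|\,\mathcal F_0\big)\le2\exp\big(-c\,|I|\,a^{-1/H}\big).$$

*Proof.* Let $N=\lfloor|I|(\eta/a)^{1/H}\rfloor$. It suffices to bound the probability by $2^{-N}$, so we may assume $N\ge1$. Divide $I$ into $N$ consecutive intervals $J_1,\dots,J_N$ of equal length. If $w(I)\le a$, then
$$w(J_k)\le a\le\eta\,|J_k|^H\quad\text{for every }k.$$
The widths $w(J_1),\dots,w(J_{k-1})$ are $\mathcal F_{\min J_k}$-measurable. Applying Lemma 3.5 successively to $J_N,\dots,J_1$ gives the bound $2^{-N}$. $\square$

*Proof of Theorem 3.4.* Suppose that $L_\theta(X)\le x$. Then there are $s\in[0,T]$, $\varepsilon\in(0,T/2]$ and a unit vector $\varphi$ such that
$$|\langle\varphi,\delta X_{st}\rangle|\le2x\varepsilon^\theta\quad\text{for all }t\in J:=[s-\varepsilon,s+\varepsilon]\cap[0,T].$$
In particular, $w(J)\le4x\varepsilon^\theta$.

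Choose $n\ge1$ with $\varepsilon/4<2^{-n}T\le\varepsilon/2$. Since $|J|\ge\varepsilon$, the interval $J$ contains one of the $2^n$ intervals $I=[(k-1)2^{-n}T,\,k2^{-n}T]$, and this interval satisfies $w(I)\le4^{1+\theta}x\,|I|^\theta$.

Set $\beta=\theta/H-1>0$. Corollary 3.6 and a union bound over $n$ and $k$ give
$$\mathbb P\big(L_\theta(X)\le x\,\big|\,\mathcal F_0\big)\le\sum_{n\ge1}2^{n+1}\exp\big(-c\,2^{n\beta}x^{-1/H}\big)\le e^{-\frac c2x^{-1/H}}\sum_{n\ge1}2^{n+1}e^{-\frac c22^{n\beta}} .$$
The last step uses $ab\ge(a+b)/2$ for $a,b\ge1$. The final series converges, which proves the tail bound. Integrating it gives the inverse moments. $\square$

*Proof of Theorem 1.1.* Since $\theta<1$ by Definition 3.1, the case $\gamma>\frac12$ follows from the case $\gamma=\frac12$. For $\gamma\le\frac12$, taking $\varepsilon=T/2$ in that definition shows that $L_\theta(X)\le M\|X\|_\gamma$. Hence $L_\theta(X)\,\mathcal R$ is bounded by a polynomial in $\|(X,\mathbb X)\|_\gamma$, $\|(A,A')\|_{X,\gamma}$ and $\|B\|_{\mathcal C^\gamma}$. Theorem 3.2 then gives the first assertion with $q=5$. The second assertion is contained in Theorem 3.4. $\square$
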